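\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}

\title{Essential Self-Adjointness on Complete Flat Pseudo-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C50, 47B25, 22E40}

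\begin{abstract}
We prove that the Laplacian of a geodesically complete flat manifold of signature $(n-2,2)$ is essentially self-adjoint. The same holds in every signature if the holonomy representation is completely reducible or the fundamental group is virtually solvable. Neither compactness nor finite generation of the fundamental group is required. The main ingredient is a polynomial bound for the mean square of the orbit counting function of a proper affine action, which needs no quantitative form of properness. In the last two cases this bound also gives a joint functional calculus for all parallel differential operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

By the work of Gaffney \cite{Gaffney}, the Laplacian of a complete Riemannian manifold is essentially self-adjoint on compactly supported smooth functions. For an indefinite metric the Laplacian $\Box$ is neither elliptic nor semibounded, and the analogous statement is false, as an example of Kami\'nski shows \cite{Kaminski}. Colin de Verdi\`ere and Le Bihan \cite{CdVLB} have conjectured that completeness and essential self-adjointness are nevertheless equivalent on closed manifolds. Vasy \cite{Vasy} and Nakamura and Taira \cite{NT} proved essential self-adjointness for classes of non-trapping metrics with prescribed asymptotics at infinity.

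For locally symmetric spaces, the question of essential self-adjointness was raised by Kassel and Kobayashi as the first step towards a spectral theory; see \cite{KK2} and \cite[Section 5]{Kobayashi}. They work with quotients $\Gamma\backslash G/H$ with $G$ reductive, and answer the question for a class of standard quotients, where $\Gamma$ lies in a reductive subgroup that acts properly. Mehdi and Olbrich \cite{MO} have recently developed harmonic analysis on compact standard quotients. When $\Gamma$ is not standard, the available tool is summation over $\Gamma$, whose convergence is obtained in \cite{KK1} by counting orbit points under a quantitative properness hypothesis called sharpness. Properness alone gives no such count: Kannaka \cite{Kannaka} showed that orbits of discontinuous groups in anti-de Sitter space can grow arbitrarily fast.

This paper treats the same question for the space forms of curvature zero, whose isometry groups are not reductive. These are the quotients of $\R^{n-q,q}$ by groups of isometries that act freely and properly discontinuously. Since the work of Margulis \cite{Margulis} it is known that such groups need not be virtually solvable, and their linear parts can be Zariski dense in semisimple groups of arbitrarily high rank \cite{AMS2,Smilga}. After changing the sign of the metric we may assume that $q\leq n/2$, and we call $q$ the \emph{index}. Our main result is the following.

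\begin{theorem}
\label{thm:main}
Let $M$ be a connected, geodesically complete, flat pseudo-Riemannian manifold. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item the index of $M$ is at most two;
\item the holonomy representation of $M$ is completely reducible;
\item $\pi_1(M)$ is virtually solvable.
\end{enumerate}
Then $\Box$, with domain $C_c^\infty(M)$, is essentially self-adjoint in $L^2(M)$.
\end{theorem}

This settles the question for all flat space forms of index at most two, and in particular in dimension at most five. It does not settle it in all signatures: we leave open the manifolds of index at least three for which both (b) and (c) fail. The Auslander conjecture predicts that no closed manifold is of that kind.

The proof rests on a counting theorem. Instead of bounding the number of points of each orbit in a ball $B_R$, we bound the integral of the square of this number over the quotient. That integral is the sum below.

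\begin{theorem}
\label{thm:growth}
Let $\Gamma$ be a group of volume-preserving affine transformations acting freely and properly discontinuously on $\R^n$. Suppose that the linear part of $\Gamma$ is completely reducible, or that $\Gamma$ is virtually solvable. Then there are $C,N>0$ such that for all $R\geq 1$,
$$\sum_{\gamma\in\Gamma}\vol(\gamma B_R\cap B_R)\leq CR^N.$$
\end{theorem}

If one of the two balls has a fixed radius, such a bound is immediate from properness. We reduce to that situation by using powers of finitely many elements of $\Gamma$ to stretch a fixed ball until it meets the set where $\gamma$ takes small values.

The paper is organized as follows. Section \ref{sec:overlap} sets up this reduction. In section \ref{sec:growth} we prove Theorem \ref{thm:growth}, together with a variant in index two in which balls are intersected with a slab. In section \ref{sec:calculus} we pass from these estimates to self-adjointness, and obtain a functional calculus for parallel differential operators of any order (Theorem \ref{thm:calculus}). Theorem \ref{thm:main} is deduced in section \ref{sec:proof}.

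\section{Overlap sums}
\label{sec:overlap}

\subsection{Notation}
We write $V$ for a real vector space of dimension $n$, and $\ell(g)$ for the linear part of $g\in\Aff(V)$. The group $\Gamma\subseteq\Aff(V)$ always acts freely and properly discontinuously and preserves Lebesgue measure. In particular it is discrete and countable. We put $M=\Gamma\backslash V$.

Fix a Euclidean norm $|\cdot|$ on $V$. Let $B_r$ be the closed ball of radius $r$ about $0$. For $\xi\in V^*$ and a subspace $W\subseteq V$, let $|\xi|$ be the norm of $\xi$ and $|\xi|_W$ the norm of its restriction to $W$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the radius $R$ or on the element $\gamma$ being counted.

For $g\in\Aff(V)$ and $\sigma\geq 1$, let $E_\sigma(g)$ be the sum of the eigenspaces of $\ell(g)^T\ell(g)$ with eigenvalues at most $\sigma^2$. Let $P_\sigma(g)\subseteq V^*$ be its annihilator. Then
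\begin{equation}
\label{eq:singular}
|\ell(g)e|\leq\sigma|e|,\qquad |\xi(z)|\leq\sigma^{-1}|\xi|\,|\ell(g)z|
\end{equation}
for all $e\in E_\sigma(g)$, $\xi\in P_\sigma(g)$ and $z\in V$.

For a function $f$ on $V$, we write
$$\Theta f(\Gamma x)=\sum_{\gamma\in\Gamma}f(\gamma x)$$
wherever the sum converges absolutely.

\begin{definition}
The \emph{overlap sum} of a bounded Borel set $A\subseteq V$ is
$$\mu(A)=\sum_{\gamma\in\Gamma}\vol(\gamma A\cap A)=\|\Theta 1_A\|_{L^2(M)}^2.$$
\end{definition}

The second equality follows by unfolding the integral. Overlap volumes of this kind are also the basis of the temperedness criterion of Benoist and Kobayashi \cite{BK}.

\subsection{Comparison with a fixed ball}
For $r>0$, the number $m_r$ of $\gamma\in\Gamma$ with $\gamma B_r\cap B_r\neq\emptyset$ is finite. No point lies in more than $m_r$ of the translates $\gamma B_r$. Hence for every $\rho>0$,
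\begin{equation}
\label{eq:packing}
\sum_{\gamma\in\Gamma}\vol(\gamma B_r\cap B_\rho)\leq m_r\vol(B_\rho).
\end{equation}

\begin{proposition}
\label{prop:comparison}
Let $A_R\subseteq B_R$, $R\geq 1$, be an increasing family of Borel sets. Suppose that there are $r,N\geq 1$ and, for each sufficiently large $R$, a set $\Delta_R\subseteq\Gamma$ such that:
\begin{enumerate}[(i)]
\item $\#\Delta_R\leq N$, and $\|\ell(\delta)^{-1}\|\leq R^N$ for all $\delta\in\Delta_R$;
\item if $\gamma\in\Gamma$ and $\gamma A_R\cap A_R\neq\emptyset$, then for some $\delta\in\Delta_R$ one of the sets $\gamma\delta B_r$ and $\gamma^{-1}\delta B_r$ meets $B_{R^N}$.
\end{enumerate}
Then $\mu(A_R)$ is bounded by a polynomial in $R$.
\end{proposition}

\begin{proof}
It is enough to consider large $R$. Put $\rho=R^N$. Suppose that $x\in A_R\cap\gamma^{-1}A_R$, and that $|\gamma\delta y|\leq\rho$ for some $\delta\in\Delta_R$ and $y\in B_r$. Let
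$$Z=\{z\in V: |z|\leq 1,\ |\ell(\gamma)z|\leq 1\}.$$
Then $A_R\cap\gamma^{-1}A_R\subseteq x+2RZ$. On the other hand, the set $y+\rho^{-1}\ell(\delta)^{-1}Z$ has volume $\rho^{-n}\vol(Z)$, lies in $B_{r+1}$, and is mapped by $\gamma\delta$ into $B_{\rho+1}$. Therefore
$$\vol(\gamma A_R\cap A_R)\leq(2R\rho)^n\vol(\gamma\delta B_{r+1}\cap B_{\rho+1}).$$
The left side does not change when $\gamma$ is inverted, and each element of $\Gamma$ can be written as $\gamma\delta$ with $\delta\in\Delta_R$ in at most $N$ ways. So (ii) and \eqref{eq:packing} give
\[
\mu(A_R)\leq 2N(2R\rho)^n\,m_{r+1}\vol(B_{\rho+1}).\qedhere
\]
\end{proof}

\subsection{Stretching a fixed ball}
For $\delta\in\Aff(V)$, let $W(\delta)\subseteq V$ be the largest $\ell(\delta)$-invariant subspace on which all eigenvalues have modulus greater than $1$.

Regard $\delta$ as a linear map of $V\oplus\R$, with $(x,1)\mapsto(\delta x,1)$. The spectral projection onto its generalized $1$-eigenspace preserves every $\delta$-invariant linear functional, and in particular the last coordinate. It therefore induces an affine projection of $V$, whose image we denote by $\Ax(\delta)$. We have $\Ax(\delta)=\Ax(\delta^{-1})$, and:
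\begin{itemize}
\item $|\delta^ky|\leq Ck^n(1+|y|)$ for all $y\in\Ax(\delta)$ and $k\geq 1$;
\item a $\delta$-invariant affine function takes all of its values on $\Ax(\delta)$.
\end{itemize}

\begin{lemma}
\label{lem:stretch}
Let $\delta\in\Gamma$, let $Y\subseteq\Ax(\delta)$ be bounded, and let $a\geq 1$. There are $r,b\geq 1$ and, for each sufficiently large $R$, a power $\delta_R$ of $\delta$ satisfying
$$\|\ell(\delta_R)^{-1}\|\leq R^b,\qquad\delta_RY\subseteq B_R,$$
with the following property. Let $\gamma\in\Gamma$, $x\in B_R\cap\gamma^{-1}B_R$, $y\in Y$ and $\sigma\geq 1$. If
\begin{equation}
\label{eq:criterion}
|\xi(x-\delta_Ry)|\leq R^a|\xi|_{W(\delta)}+R^{-b}|\xi|\qquad\text{for all }\xi\in P_\sigma(\gamma),
\end{equation}
then $\gamma\delta_RB_r$ meets $B_{5\sigma R^a}$.
\end{lemma}

\begin{proof}
Write $W=W(\delta)$, and take $\delta_R=\delta^k$ with $k=\lceil C\log R\rceil$. If $C$ is large enough, then the restriction of $\ell(\delta_R)^{-1}$ to $W$ has norm at most $R^{-a}$ for large $R$. The two displayed properties of $\delta_R$ hold for a suitable $b$ and large $R$, because $k=O(\log R)$. Choose $r$ with $Y\subseteq B_{r-2}$.

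By the Hahn--Banach theorem, \eqref{eq:criterion} says that $x-\delta_Ry$ lies in the closed convex set $(W\cap B_{R^a})+B_{R^{-b}}+E_\sigma(\gamma)$. Write accordingly $x-\delta_Ry=w+v+e$. Then $|e|\leq 2R+R^a+1\leq 4R^a$. The point
$$y'=y+\ell(\delta_R)^{-1}(w+v)$$
lies in $B_r$, and $\delta_Ry'=x-e$. By \eqref{eq:singular},
\[
|\gamma\delta_Ry'|\leq|\gamma x|+|\ell(\gamma)e|\leq R+4\sigma R^a.\qedhere
\]
\end{proof}

\section{Polynomial growth}
\label{sec:growth}

The conclusion of Theorem \ref{thm:growth} does not depend on the Euclidean norm. Its two cases are Propositions \ref{prop:reductive} and \ref{prop:solvable}.

\subsection{Completely reducible linear part}

\begin{proposition}
\label{prop:reductive}
If $\ell(\Gamma)$ is completely reducible, then $\mu(B_R)$ is bounded by a polynomial in $R$.
\end{proposition}

Let $L\subseteq GL(V)$ be the Zariski closure of $\ell(\Gamma)$, which is also completely reducible. By a theorem of Mostow \cite{Mostow}, a completely reducible real algebraic group is closed under transposition for some Euclidean norm. We use that norm in this subsection. Both factors in the polar decomposition of an element of $L$ then lie in $L$.

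The next lemma uses the standard way of producing an element with an attracting subspace by multiplying by an element in general position; compare Abels, Margulis and Soifer \cite{AMS1}.

\begin{lemma}
\label{lem:transverse}
There are a finite set $\Delta\subseteq\Gamma$ and $\sigma\geq 1$ such that for each $\gamma\in\Gamma$, some $\delta\in\Delta$ satisfies
$$|\xi|\leq\sigma|\xi|_{W(\delta)}\qquad\text{for all }\xi\in P_\sigma(\gamma).$$
\end{lemma}

\begin{proof}
Suppose not, and list the elements of $\Gamma$ as $\delta_1,\delta_2,\ldots$. For each $k$ there is then $\gamma_k\in\Gamma$ such that, for every $j\leq k$, the space $P_k(\gamma_k)$ contains a unit covector $\xi$ with $|\xi|_{W(\delta_j)}<1/k$.

Write $\ell(\gamma_k)=o_kp_k$ with $o_k\in L$ orthogonal and $p_k$ positive definite. Pass to a subsequence along which $o_k\to o\in L$, the $m$ largest eigenvalues of $p_k$ tend to infinity, and the remaining ones stay bounded. We may also assume that the sum $E'_k$ of the eigenspaces for the bounded eigenvalues converges to a subspace $E$. For large $k$ we have $E'_k\subseteq E_k(\gamma_k)$. Taking limits of the unit covectors above, we find that
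\begin{equation}
\label{eq:nottransverse}
W(\delta)+E\neq V\qquad\text{for all }\delta\in\Gamma.
\end{equation}
In particular $m\geq 1$.

Let $F$ be the Euclidean orthogonal complement of $E$. The set of $f\in L$ with $foF\cap E=0$ is Zariski open and contains $o^{-1}$. So it contains an element $f$ of $\ell(\Gamma)$. Choose $0<\theta<1/2$ with $\dist(z,E)\geq 2\theta|z|$ on $foF$, and let
$$\cC=\{z\in V:\dist(z,E)\geq\theta|z|\}.$$
Uniformly over unit vectors $z\in\cC$, the length of $\ell(\gamma_k)z$ tends to infinity and its direction approaches $oF$. Hence for large $k$ the element $h=f\ell(\gamma_k)$ of $\ell(\Gamma)$ satisfies
$$h\cC\subseteq\cC,\qquad|hz|\geq 2|z|\quad\text{for }z\in\cC.$$
The $m$-dimensional subspaces contained in $\cC$ are the graphs of the linear maps $F\to E$ of norm at most $(\theta^{-2}-1)^{1/2}$. These maps form a compact convex set. By Brouwer's theorem, $h$ preserves one such subspace. It is complementary to $E$, and all eigenvalues of $h$ on it have modulus at least $2$. This contradicts \eqref{eq:nottransverse}.
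\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reductive}]
Apply Lemma \ref{lem:stretch} to each $\delta\in\Delta$, with $a=2$ and $Y$ a single point $y_\delta$. Let $\Delta_R=\{\delta_R:\delta\in\Delta\}$. Given $\gamma$ and $x\in B_R\cap\gamma^{-1}B_R$, choose $\delta$ by Lemma \ref{lem:transverse}. For large $R$ and $\xi\in P_\sigma(\gamma)$,
$$|\xi(x-\delta_Ry_\delta)|\leq 2R|\xi|\leq R^2|\xi|_{W(\delta)}.$$
So \eqref{eq:criterion} holds, and Proposition \ref{prop:comparison} applies with $A_R=B_R$.
\end{proof}

\subsection{Solvable groups}
Here each orbit can be counted separately. We replace $\Gamma$ by a connected hull, as in Fried and Goldman \cite{FG}.

\begin{proposition}
\label{prop:solvable}
If $\Gamma$ is virtually solvable, then there are $C,N>0$ such that
$$\#\{\gamma\in\Gamma:\gamma x\in B_R\}\leq CR^N$$
for all $x\in V$ and $R\geq 1$. In particular $\mu(B_R)\leq CR^N\vol(B_R)$.
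\end{proposition}

\begin{proof}
We may pass to a subgroup of finite index. So assume that the Zariski closure of $\Gamma$ in $\Aff(V)$ is Zariski connected and solvable, and that $\Gamma$ lies in the identity component $G$ of its real points. Then $G=K\ltimes S_0$, where $K$ is a compact torus and $S_0$ is connected and triangularizable over $\R$.

The commutator subgroup $G'\subseteq S_0$ is unipotent. The discrete group $[\Gamma,\Gamma]$ is Zariski dense in $G'$, and hence cocompact in it \cite[Theorem 2.1]{Raghunathan}. It follows that $G'\Gamma$ is closed, so the image of $\Gamma$ in $G/G'=K\times(S_0/G')$ is discrete. Its projection to the vector group $S_0/G'$ is then a lattice in a linear subspace. Let $S\subseteq S_0$ be the preimage of that subspace. Then $S$ is closed, connected and normal in $G$, and $\Gamma$ is a cocompact lattice in $KS$. Thus $KS$ acts properly on $V$. Since $S$ has no non-trivial compact subgroup, it acts freely.

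Let $\nu$ be a right Haar measure on $S$, so that $dk\,d\nu(s)$ is a right Haar measure on $KS$. Choose a compact neighborhood $O$ of the identity in $KS$ whose translates $O\gamma$ are disjoint. If $\gamma x\in B_R$ and $ks\in O\gamma$, then $sx\in KOB_R\subseteq B_{CR}$. Therefore
\begin{equation}
\label{eq:haar}
\#\{\gamma:\gamma x\in B_R\}\leq C\,\nu\{s\in S:sx\in B_{CR}\}.
\end{equation}

Choose a basis $X_1,\ldots,X_m$ of the Lie algebra of $S$ for which the map $(\tau_1,\ldots,\tau_m)\mapsto e^{\tau_1X_1}\cdots e^{\tau_mX_m}$ is a diffeomorphism onto $S$. View the $X_j$ as affine vector fields on $V$. Up to a constant factor, the orbit map carries $\nu$ to the $m$-dimensional Euclidean measure on $Sx$ divided by $|X_1\wedge\cdots\wedge X_m|$. The square of this function is a polynomial without real zeros, because the action is free. By the Tarski--Seidenberg theorem, it is bounded below on $B_{CR}$ by $cR^{-N'}$ for some $N'$.

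It remains to bound the Euclidean measure of $Sx\cap B_{CR}$. The $X_j$ have real eigenvalues, so the submanifolds $Sx$ form a family definable in the real exponential field. This structure is o-minimal \cite{Wilkie}. Hence the number of connected components of the intersection of $Sx$ with an affine subspace is bounded independently of $x$ and of the subspace. The Cauchy--Crofton formula now bounds the measure by $CR^m$, and \eqref{eq:haar} gives the result.
\end{proof}

\subsection{Index at most two}
\label{subsec:indextwo}
In this subsection $V=\R^{n-q,q}$, with its standard indefinite form $\langle\cdot,\cdot\rangle$ and its standard Euclidean norm, and $\Gamma$ acts by isometries of the form. The form identifies $V^*$ with $V$, preserving norms. The symbol $\perp$ refers to the form, and $\dist$ to the norm. For a totally isotropic subspace $U$ and $T>0$, define the slab
$$\Sigma_T^U=\{x\in V:|\langle x,u\rangle|\leq T|u|\text{ for all }u\in U\}.$$
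If $U=0$, this is all of $V$.

\begin{proposition}
\label{prop:indextwo}
Suppose that $q\leq 2$. There is a totally isotropic subspace $U$, possibly zero, such that for each $T>0$ the function $R\mapsto\mu(B_R\cap\Sigma^U_T)$ is bounded by a polynomial.
\end{proposition}

The form enters through the following fact. The map $\ell(\gamma)^T\ell(\gamma)$ is an isometry, so its eigenspaces for $\lambda$ and $\lambda'$ are orthogonal unless $\lambda\lambda'=1$. Thus $P_\sigma(\gamma)$ is the sum of its eigenspaces with eigenvalues less than $\sigma^{-2}$. Consequently,
\begin{equation}
\label{eq:isotropic}
P_\sigma(\gamma)\text{ is totally isotropic.}
\end{equation}

\begin{lemma}
\label{lem:cases}
Suppose that $q\leq 2$, that $\ell(\Gamma)$ is not completely reducible, and that $\Gamma$ is not virtually solvable. Then $q=2$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\ell(\Gamma)$ preserves an isotropic line $U=\R u$, and some $\delta\in\Gamma$ preserves the function $x\mapsto\langle x,u\rangle$ and has an eigenvalue of modulus greater than $1$ on $U^\perp/U$.
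\item $\ell(\Gamma)$ preserves a totally isotropic plane $U$, and some $\delta\in\Gamma$ has real eigenvalues $\lambda,\lambda^{-1}$ on $U$ with $|\lambda|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant subspace with no invariant complement is degenerate. Its radical $U$ is non-zero, invariant and totally isotropic. The group of affine isometries whose linear part preserves $U$ maps to $GL(U)\times O(U^\perp/U)$ with nilpotent kernel.

If $\dim U=1$, let $\Gamma_1$ be the kernel of the affine action of $\Gamma$ on the line $V/U^\perp$. Its linear part acts trivially on $U$, and $U^\perp/U$ is definite for $q=1$ and Lorentzian for $q=2$. If $\dim U=2$, let $\Gamma_1$ consist of the elements with determinant $1$ on $U$; here $U^\perp/U$ is definite. In both cases $\Gamma_1$ is normal and $\Gamma/\Gamma_1$ is solvable.

A group of isometries of real hyperbolic space with no loxodromic element fixes a point of the space or of its boundary. So if neither (i) nor (ii) holds, the image of $\Gamma_1$ lies in a closed amenable subgroup of $GL(U)\times O(U^\perp/U)$. Then $\Gamma_1$ is a discrete subgroup of an amenable Lie group, and $\Gamma$ is amenable. By the Tits alternative \cite{Tits}, which in characteristic zero does not require finite generation, $\Gamma$ is virtually solvable. This is a contradiction. Finally, each of (i) and (ii) forces $q=2$.
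\end{proof}

In the next two lemmas we fix $T$ and put $A_R=B_R\cap\Sigma_T^U$.

\begin{lemma}
\label{lem:line}
In case (i) of Lemma \ref{lem:cases}, $\mu(A_R)$ is bounded by a polynomial in $R$.
\end{lemma}

\begin{proof}
Normalize $|u|=1$. Since $\ell(\delta)$ fixes $u$ and $U^\perp/U$ is Lorentzian, the spaces $W(\delta^{\pm1})$ are isotropic lines $\R w_\pm\subseteq u^\perp$ that pair non-trivially. Scale $w_\pm$ so that $e=w_++w_-$ satisfies $\langle e,e\rangle=-1$. Choose an isotropic vector $u^*\perp e$ with $\langle u,u^*\rangle=1$. The form is positive definite on $\{u,u^*,e\}^\perp$. If
$$\xi=\alpha u+\beta u^*+\tau e+\xi',\qquad\xi'\in\{u,u^*,e\}^\perp,$$
is isotropic, then $\langle\xi',\xi'\rangle=\tau^2-2\alpha\beta$. Hence every isotropic $\xi$ satisfies
\begin{equation}
\label{eq:nullline}
\dist(\xi,U)^2\leq C\langle\xi,e\rangle^2+C|\xi|\,|\langle\xi,u\rangle|.
\end{equation}

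Choose a bounded set $Y\subseteq\Ax(\delta)$ on which $\langle\cdot,u\rangle$ takes every value in $[-T,T]$. Apply Lemma \ref{lem:stretch} to $\delta$ and to $\delta^{-1}$, with $a=2$. Denote the resulting powers by $\delta_R^+$ and $\delta_R^-$, and take $r,b$ large enough for both. Put
$$\varepsilon=R^{-b-2},\qquad\sigma=\varepsilon^{-2}.$$

Suppose that $\gamma A_R\cap A_R\neq\emptyset$. After inverting $\gamma$ if necessary, we have $|\ell(\gamma)u|\leq 1$. Let $P=P_\sigma(\gamma)$. By \eqref{eq:singular}, $|\langle\xi,u\rangle|\leq\varepsilon^2|\xi|$ on $P$. So \eqref{eq:isotropic} and \eqref{eq:nullline} give
\begin{equation}
\label{eq:nearU}
\dist(\xi,U)\leq C|\langle\xi,e\rangle|+C\varepsilon|\xi|\qquad\text{for }\xi\in P.
\end{equation}
We claim that for one choice of sign,
\begin{equation}
\label{eq:sign}
|\langle\xi,e\rangle|\leq 2|\langle\xi,w_\pm\rangle|+C\varepsilon|\xi|\qquad\text{for all }\xi\in P.
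\end{equation}
This is trivial if $P\subseteq e^\perp$. Otherwise let $\xi_0$ span the Euclidean orthogonal complement of $P\cap e^\perp$ in $P$, and choose the sign so that $|\langle\xi_0,e\rangle|\leq 2|\langle\xi_0,w_\pm\rangle|$. Any $\xi\in P$ is the sum of a multiple of $\xi_0$ and a vector $\xi_1\in P\cap e^\perp$ with $|\xi_1|\leq|\xi|$. Since $w_\pm\perp U$, the estimate \eqref{eq:nearU} gives $|\langle\xi_1,w_\pm\rangle|\leq C\varepsilon|\xi|$. This proves \eqref{eq:sign}.

Now take $x\in A_R\cap\gamma^{-1}A_R$, and $y\in Y$ with $\langle y,u\rangle=\langle x,u\rangle$. The vector $z=x-\delta_R^\pm y$ lies in $U^\perp$ and has length at most $2R$. By \eqref{eq:nearU} and \eqref{eq:sign}, every $\xi\in P$ satisfies
$$|\langle\xi,z\rangle|\leq 2R\dist(\xi,U)\leq CR\,|\xi|_{W(\delta^{\pm1})}+CR^{-b-1}|\xi|.$$
For large $R$ this implies \eqref{eq:criterion}. Proposition \ref{prop:comparison} therefore applies with $\Delta_R=\{\delta_R^+,\delta_R^-\}$.
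\end{proof}

\begin{lemma}
\label{lem:plane}
In case (ii) of Lemma \ref{lem:cases}, $\mu(A_R)$ is bounded by a polynomial in $R$.
\end{lemma}

\begin{proof}
Write $V=U\oplus U^*\oplus V_0$, where $U^*$ is totally isotropic and $V_0=(U\oplus U^*)^\perp$ is positive definite. If $\xi=\alpha+\beta+\xi'$ is the corresponding decomposition of an isotropic vector, then $\langle\xi',\xi'\rangle=-2\langle\alpha,\beta\rangle$. Hence every isotropic $\xi$ satisfies
\begin{equation}
\label{eq:nullplane}
\dist(\xi,U)^2\leq C|\xi|\,|\xi|_U.
\end{equation}

The eigenvalues of $\ell(\delta)$ on $V/U^\perp$ are again $\lambda^{\pm1}$, and those on $U^\perp/U$ have modulus $1$. So the spaces $W_\pm=W(\delta^{\pm1})$ are totally isotropic planes in duality with each other. Each meets $U$ in a line $\R w_\pm$, and $w_+,w_-$ is a basis of $U$. Choose $w'_\pm\in W_\pm$ with $\langle w'_\pm,w_\mp\rangle=1$. Apply Lemma \ref{lem:stretch} to $\delta$ and $\delta^{-1}$, with $a=7$ and $Y=\{y\}$ a single point, to obtain powers $\delta_R^\pm$. Put $\sigma=R^5$.

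Suppose that $\gamma A_R\cap A_R\neq\emptyset$. After inverting $\gamma$ if necessary, the determinant of $\ell(\gamma)$ on $U$ has modulus at most $1$. So there is a unit vector $u\in U$ with $|\ell(\gamma)u|\leq 1$. Let $P=P_\sigma(\gamma)$. By \eqref{eq:singular},
\begin{equation}
\label{eq:smallu}
|\langle\xi,u\rangle|\leq R^{-5}|\xi|\qquad\text{for }\xi\in P.
\end{equation}
Take $x\in A_R\cap\gamma^{-1}A_R$. There are two possibilities.

Suppose first that $\dist(\xi,U)\leq|\xi|/R$ for all $\xi\in P$. Since $x\in B_R\cap\Sigma_T^U$, we have $|\langle\xi,x\rangle|\leq(T+1)|\xi|$ on $P$. Thus $x=y'+e$ with $y'\in B_{T+1}$ and $e\in E_\sigma(\gamma)$. For large $R$,
$$|\gamma y'|\leq R+R^5(R+T+1)\leq R^7,$$
so $\gamma B_{T+1}$ meets $B_{R^7}$.

Suppose instead that some unit vector $\xi_0\in P$ has $\dist(\xi_0,U)>1/R$. Write $u=a_+w_++a_-w_-$. One coefficient has modulus at least $c$, and by the symmetry between $\delta$ and $\delta^{-1}$ we may assume that $|a_-|\geq c$. Then $u,w_+$ is a basis of $U$ whose coordinate functionals are uniformly bounded. By \eqref{eq:nullplane} and \eqref{eq:smallu},
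\begin{equation}
\label{eq:xi0}
|\langle\xi_0,w_+\rangle|\geq cR^{-2}
\end{equation}
for large $R$. We claim that, again for large $R$,
\begin{equation}
\label{eq:planetransverse}
|\xi|\leq R^5|\xi|_{W_+}\qquad\text{for all }\xi\in P.
\end{equation}
If not, some unit vector $\xi\in P$ has $|\xi|_{W_+}<R^{-5}$. By \eqref{eq:smallu} we then have $|\xi|_U\leq CR^{-5}$, so \eqref{eq:nullplane} gives
$$\xi=\alpha u+\beta w_++O(R^{-5/2})$$
with bounded real coefficients $\alpha,\beta$. Pairing with $\xi_0$ and using \eqref{eq:isotropic}, \eqref{eq:smallu} and \eqref{eq:xi0}, we get $\beta=O(R^{-1/2})$. Pairing with $w_+'$, we get $\alpha a_-=O(R^{-5/2})$. Hence $|\xi|=O(R^{-1/2})$, which is impossible for large $R$. This proves \eqref{eq:planetransverse}. It follows that
$$|\langle\xi,x-\delta_R^+y\rangle|\leq 2R|\xi|\leq R^7|\xi|_{W_+}\qquad\text{for }\xi\in P,$$
so \eqref{eq:criterion} holds.

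In either case, condition (ii) of Proposition \ref{prop:comparison} is satisfied with $\Delta_R=\{1,\delta_R^+,\delta_R^-\}$ and suitable $r,N$ independent of $R$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indextwo}]
If $\ell(\Gamma)$ is completely reducible or $\Gamma$ is virtually solvable, take $U=0$ and use Theorem \ref{thm:growth}. Otherwise take $U$ from Lemma \ref{lem:cases}, and use Lemma \ref{lem:line} or Lemma \ref{lem:plane}.
\end{proof}

\section{Functional calculus}
\label{sec:calculus}

Let $\phi$ be a real $\ell(\Gamma)$-invariant polynomial on $V^*$, and let $D=-i\partial$. The constant coefficient operator $\phi(D)$ descends to a symmetric operator $\phi_M$ on $L^2(M)$ with domain $C_c^\infty(M)$. The map $\Theta$ sends $C_c^\infty(V)$ onto $C_c^\infty(M)$, and $\phi_M\Theta=\Theta\phi(D)$ there. We write $\cS(V)$ for the Schwartz space. For $f\in\cS(V)$, the Fourier multipliers $e^{i\tau\phi(D)}$ give a smooth curve $\tau\mapsto e^{i\tau\phi(D)}f$ in $\cS(V)$, whose seminorms grow at most polynomially in $\tau$.

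\subsection{A criterion for self-adjointness}
For a closed set $\Sigma\subseteq V$, let $\cS_\Sigma$ be the closed subspace of $\cS(V)$ consisting of the functions supported in $\Sigma$.

\begin{lemma}
\label{lem:periodize}
Suppose that $\mu(B_R\cap\Sigma)$ is bounded by a polynomial in $R$. Then $\Theta\colon\cS_\Sigma\to L^2(M)$ is well-defined and continuous. Its image lies in $\dom(\overline{\phi_M})$, and $\overline{\phi_M}\,\Theta=\Theta\phi(D)$ on $\cS_\Sigma$.
\end{lemma}

\begin{proof}
Decomposing $V$ into the shells $j-1\leq|x|<j$, we find that
$$\big\|\Theta|f|\big\|_{L^2(M)}\leq\sum_{j=1}^\infty\mu(B_j\cap\Sigma)^{1/2}\sup_{|x|\geq j-1}|f(x)|.$$
The right side is a continuous seminorm on $\cS_\Sigma$. The remaining assertions follow because the compactly supported functions are dense in $\cS_\Sigma$, and $\phi(D)$ acts continuously on this space.
\end{proof}

The next argument is the invariant domain method used by Chernoff \cite{Chernoff}.

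\begin{lemma}
\label{lem:criterion}
Let $\cD\subseteq\cS(V)$. Suppose that for each $f\in\cD$ and each bounded interval $I$, the functions $e^{i\tau\phi(D)}f$ with $\tau\in I$ are supported in a single closed set $\Sigma$ satisfying the hypothesis of Lemma \ref{lem:periodize}. Suppose also that $\Theta\cD$ is dense in $L^2(M)$. Then $\phi_M$ is essentially self-adjoint, and
\begin{equation}
\label{eq:group}
e^{i\tau\overline{\phi_M}}\,\Theta f=\Theta\big(e^{i\tau\phi(D)}f\big)\qquad\text{for }f\in\cD,\ \tau\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $v(\tau)$ be the right side of \eqref{eq:group}. By Lemma \ref{lem:periodize}, $v$ is a differentiable curve in $L^2(M)$ with values in $\dom(\overline{\phi_M})$, and $v'=i\overline{\phi_M}v$. Since $\overline{\phi_M}$ is symmetric, $\|v(\tau)\|$ is constant.

Suppose that $\phi_M^*h=\pm ih$. With the $L^2$ inner product linear in the first variable, the differential equation gives
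$$(v(\tau),h)=e^{\pm\tau}(\Theta f,h).$$
The left side is bounded on $\R$, so $(\Theta f,h)=0$. By density, $h=0$. Both deficiency indices therefore vanish. Equation \eqref{eq:group} follows from uniqueness for the equation $v'=i\overline{\phi_M}v$.
\end{proof}

\subsection{Parallel differential operators}

\begin{theorem}
\label{thm:calculus}
Let $\Gamma$ be as in Theorem \ref{thm:growth}, and let $\phi^1,\ldots,\phi^m$ be real $\ell(\Gamma)$-invariant polynomials on $V^*$. Then the operators $\phi_M^j$ are essentially self-adjoint, and their closures $H_j$ have commuting spectral measures. For $F\in\cS(\R^m)$ and $f\in\cS(V)$,
\begin{equation}
\label{eq:calculus}
F(H_1,\ldots,H_m)\,\Theta f=\Theta\big(F(\phi^1(D),\ldots,\phi^m(D))f\big).
\end{equation}
The joint spectrum of the $H_j$ lies in the closure of the image of the map $(\phi^1,\ldots,\phi^m)\colon V^*\to\R^m$.
\end{theorem}

\begin{proof}
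By Theorem \ref{thm:growth}, Lemma \ref{lem:criterion} applies with $\Sigma=V$ and $\cD=\cS(V)$. So each $H_j$ is self-adjoint. By \eqref{eq:group}, the unitary groups $e^{i\tau H_j}$ commute on the dense subspace $\Theta\cS(V)$, and hence everywhere.

Write $F$ as the inverse Fourier transform of $\widehat F$. The integral
$$\int_{\R^m}\widehat F(\tau)\,e^{i\sum_j\tau_j\phi^j(D)}f\,d\tau$$
converges in $\cS(V)$. Applying $\Theta$ and \eqref{eq:group} gives \eqref{eq:calculus}. If $F$ is compactly supported away from the image of $(\phi^1,\ldots,\phi^m)$, the right side of \eqref{eq:calculus} vanishes. This proves the last assertion.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

In index two, our estimate controls the overlap sums only inside slabs. This suffices because, for a dense set of initial data, the group $e^{i\tau\Box}$ enlarges a slab at finite speed.

\begin{proposition}
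\label{prop:slab}
Let $\Gamma$ act by isometries on $V=\R^{n-q,q}$, and let $U$ be a totally isotropic subspace. Suppose that for each $T>0$, the function $R\mapsto\mu(B_R\cap\Sigma_T^U)$ is bounded by a polynomial. Then $\Box$ is essentially self-adjoint on $C_c^\infty(M)$.
\end{proposition}

\begin{proof}
Let $u_1,\ldots,u_k$ be a Euclidean orthonormal basis of $U$. Choose vectors $u_1^*,\ldots,u_k^*$ that span a totally isotropic subspace and satisfy $\langle u_i,u_j^*\rangle=\delta_{ij}$. Write
$$x=\sum_js_ju_j+\sum_jt_ju_j^*+y,$$
with $y$ orthogonal to all $u_j$ and $u_j^*$. In these coordinates,
$$\Sigma_T^U=\{|t|\leq T\},\qquad\Box=2\sum_j\partial_{t_j}\partial_{s_j}+\Box_y.$$
Let $\widetilde f(t,y,\eta)$ denote the Fourier transform of $f$ in $s$. Let $\cD$ consist of the $f\in\cS(V)$ for which $\widetilde f$ is supported in $\{|t|\leq T,\ |\eta|\leq\Lambda\}$ for some $T$ and $\Lambda$. For such $f$, the partial Fourier transform of $e^{i\tau\Box}f$ is
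$$(t,y,\eta)\mapsto\big(e^{i\tau\Box_y}\widetilde f\,\big)(t-2\tau\eta,y,\eta).$$
So $e^{i\tau\Box}f$ is supported in $\Sigma^U_{T+2|\tau|\Lambda}$. This is the first hypothesis of Lemma \ref{lem:criterion}.

For the second, let $f\in C_c^\infty(V)$, with support in $\Sigma=\Sigma_T^U$. Choose $\chi\in C_c^\infty(\R^k)$ equal to $1$ near $0$. The functions with partial Fourier transform $\chi(\eta/\Lambda)\widetilde f$ lie in $\cD$, and converge to $f$ in $\cS_\Sigma$ as $\Lambda\to\infty$. By Lemma \ref{lem:periodize}, the closure of $\Theta\cD$ contains $C_c^\infty(M)$. Lemma \ref{lem:criterion} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M$ is flat and complete, it is the quotient of $\R^{n-q,q}$ by a group $\Gamma\cong\pi_1(M)$ of affine isometries acting freely and properly discontinuously \cite{Wolf}. The holonomy group of $M$ is $\ell(\Gamma)$. In cases (b) and (c), Theorem \ref{thm:growth} gives the hypothesis of Proposition \ref{prop:slab} with $U=0$. In case (a), that hypothesis is Proposition \ref{prop:indextwo}.
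\end{proof}

\end{document}
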